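\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\title[From curves to words]{From curves to words: A short proof of the quadratic bound for 1-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
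Aougab and Gaster proved that a system of simple closed curves with pairwise intersection numbers at most one, on an orientable surface of Euler characteristic $\chi<0$, has size at most $2016|\chi|^2+338|\chi|$. We give a short combinatorial proof, which lowers the bound to $90n^2+6n$ with $n\le|\chi|+1$. We read the curves as periodic words in a trivalent graph. A dimension count reduces the problem to counting \emph{shattered} words, and at most five of these have any given first and last letters.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of finite type with Euler characteristic $\chi<0$. A \emph{curve} is the homotopy class of a simple closed curve that is neither trivial nor peripheral, and a set of curves is a \emph{$k$-system} if any two have geometric intersection number at most $k$. Juvan, Malni\v{c} and Mohar bounded the size of a $k$-system in terms of $k$ and $S$ \cite{JMM}. The case $k=1$ was raised again by Farb and Leininger, and it appears in \cite[Problem 2.12(b)]{K3}:

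\begin{Question}
How many curves can a $1$-system on $S$ contain?
\end{Question}

On closed surfaces there are examples whose size is quadratic in $|\chi|$ \cite{MRT}. The exponential upper bound of Malestein, Rivin and Theran \cite{MRT} was reduced to a cubic one by Przytycki, who solved the corresponding problem for arcs exactly \cite{Przytycki}. Using his theorem, Aougab, Biringer and Gaster obtained a subcubic bound \cite{ABG}, and Greene reached $O(|\chi|^2\log|\chi|)$ \cite{Greene1}. Aougab and Gaster then settled the order of growth \cite{AG}, with the bound
\begin{equation}\label{eq:AG}
84|\chi|(24|\chi|+4)+\tfrac32|\chi|.
\end{equation}
Theirs is the only earlier proof of a quadratic bound that we know of. Its methods are developed further in \cite{AGM}.

We give an elementary proof of the following.

\begin{main}
Let $n=|\chi|+1$ if $S$ is closed, and $n=|\chi|$ otherwise. Every $1$-system $\Gamma$ on $S$ satisfies
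\[
|\Gamma|\le 90n^2+6n.
\]
\end{main}

Since $n\le2|\chi|$, this is at most $360|\chi|^2+12|\chi|$, which is smaller than \eqref{eq:AG} for every $S$. It stays smaller if one also admits peripheral curves, of which there are at most $|\chi|+2$.

\subsection{Strategy}
The proof in \cite{AG} carries Przytycki's area argument over to closed curves. It pinches a pants decomposition, builds polygons from neighboring curves, sorts them into types, and bounds how often the maximal ones of each type cover a point. Our proof uses none of these steps, nor the theorem on arcs.

After puncturing $S$ if necessary, we fix any ideal triangulation. Its dual graph is trivalent and has $6n$ directed edges, and each curve traces a periodic path in it. A finite non-backtracking path, or \emph{word}, can be prolonged by one edge in two ways at each end. We call the word \emph{shattered} if each of the four combinations is traced by some curve of $\Gamma$. Let $s(\Gamma)$ be the number of shattered words.

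\begin{theorem}\label{thm:count}
If $\Gamma$ is finite, then $|\Gamma|\le 6n+\frac12 s(\Gamma)$.
\end{theorem}

This is linear algebra. Counting the occurrences of a word in each curve gives a vector in $\bR^\Gamma$. These vectors span, and as the words get longer, only extending a shattered word can add a dimension. The hypothesis on intersections enters in the second step.

\begin{proposition}\label{prop:five}
If $\Gamma$ is a finite $1$-system, then at most five shattered words have a given first edge and a given last edge. Hence $s(\Gamma)\le5(6n)^2$.
\end{proposition}

The reason is that two such words run together at both ends, and we are free to prolong them so as to force a crossing at each end. This is possible only if the two crossings are one point of $S$ visited twice, which leaves few possibilities. Theorem~\ref{thm:count} and Proposition~\ref{prop:five} together give the Main Theorem.

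\begin{remark}
Several of the ingredients are borrowed. The idea of forcing an extra crossing by choosing between two continuations comes from Przytycki's proofs that slits are embedded and disjoint \cite[\S2]{Przytycki}, which also underlie \cite{AG}. Here the choice is made at both ends. Reading crossings from common subwords is classical \cite{CL}.

In symbolic dynamics, shattered words are called \emph{strong bispecial factors} \cite{Cassaigne}, and branching words have long been used to bound the number of ergodic measures \cite{Boshernitzan,DF}. Theorem~\ref{thm:count} is in that spirit, and rests on the usual linear relations between subword counts (see \cite{Kapovich}). Our terminology, and the plan of bounding a family by what it shatters, come from the Sauer--Shelah lemma and its linear algebra proof by Frankl and Pach \cite{FP}.
\end{remark}

\subsection{Outline}
In \S\ref{sec:words} we translate the $1$-system condition into a statement about words. We prove Proposition~\ref{prop:five} in \S\ref{sec:shattered}, and Theorem~\ref{thm:count} and the Main Theorem in \S\ref{sec:proofs}. Two questions are recorded in \S\ref{sec:questions}.

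\section{Words, itineraries, and crossings}\label{sec:words}

\subsection{Choosing a triangulation}
We use two standard facts about a complete hyperbolic surface of finite area. First, every curve has a unique geodesic representative, this geodesic is simple, and two distinct such geodesics realize their geometric intersection number \cite[Ch.~1]{FM}. Second, if the surface has a cusp and Euler characteristic $-n$, then it can be cut along disjoint geodesics into $2n$ ideal triangles (see \cite{Penner}).

It suffices to bound the finite subsets of a $1$-system, so from now on $\Gamma$ is a finite $1$-system. We regard boundary components as punctures. If $S$ is closed, we realize $\Gamma$ by geodesics and delete a point lying on none of them. The curves still meet pairwise at most once. They remain distinct, nontrivial and nonperipheral, as one sees by filling the point back in.

We may therefore assume that $S$ has a puncture and Euler characteristic $-n$. Fix a complete hyperbolic metric of finite area and an ideal triangulation, and identify each curve with its geodesic. The dual graph $G\subset S$ is trivalent, with $2n$ vertices and $6n$ directed edges. Its preimage in the universal cover $\bH$ is a tree $T$, dual to a locally finite tiling of $\bH$ by ideal triangles.

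A lift of a curve does not end at a cusp, so it crosses a bi-infinite sequence of distinct sides of the tiling, and traces a \emph{line} in $T$. These sides leave every compact set, so they shrink to the two endpoints of the lift. Thus distinct lifts have distinct lines. Each curve meets the sides of the triangulation finitely many times, so each edge of $T$ lies on the lines of only finitely many lifts of curves in $\Gamma$.

\subsection{Words and their extensions}
A \emph{word} is a finite directed edge path $w$ in $G$, without backtracking, of length $|w|\ge1$. Its reverse $\bar w$ differs from $w$: otherwise its middle edge would be its own reverse, or its two middle edges would backtrack.

The line of an oriented curve projects to a periodic bi-infinite sequence of directed edges of $G$, the \emph{itinerary} of the curve. A word \emph{occurs in} a curve if it is a subword (a block of consecutive edges) of the itinerary for one of the two orientations. It \emph{occurs in $\Gamma$} if it occurs in some curve of $\Gamma$.

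A directed edge $e$ of $T$ crosses a side of the tiling, which has one ideal endpoint to the left of $e$ and one to the right. Each of the two adjacent triangles has two further sides, which we call \emph{left} and \emph{right} according to which of these endpoints they contain. Given a word $w$, we lift it to $T$ and apply this to the triangle ahead of its last edge. We write $wL$ and $wR$ for the words obtained by leaving that triangle through its left and right side. Likewise $Lw$ and $Rw$ are obtained by entering the triangle behind the first edge through its left and right side. See Figure~\ref{fig:cross}.

The edge added at either end depends only on the edge of $w$ at that end. For example, if $w$ begins with a word $p$, then $Lw$ begins with $Lp$. Reversing the orientation of $S$ exchanges $L$ and $R$ everywhere, and we refer to this as \emph{mirror symmetry}.

\begin{definition}
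A word $w$ is \emph{shattered} if $LwL$, $LwR$, $RwL$ and $RwR$ all occur in $\Gamma$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray,line width=1.4pt] (-1.2,1)--(0,0)--(-1.2,-1) (0,0)--(4,0) (5.2,1)--(4,0)--(5.2,-1);
\draw[red,thick,->,rounded corners=8pt]
 (-1.05,1.18)--(0.1,0.22)--(1.5,0.22)--(2.5,-0.22)--(3.9,-0.22)--(5.05,-1.18);
\draw[blue,thick,dashed,->,rounded corners=8pt]
 (-1.05,-1.18)--(0.1,-0.22)--(1.5,-0.22)--(2.5,0.22)--(3.9,0.22)--(5.05,1.18);
\fill (0,0) circle (2pt);
\fill (4,0) circle (2pt);
\node at (-1.55,1) {$L$};
\node at (-1.55,-1) {$R$};
\node at (5.55,1) {$L$};
\node at (5.55,-1) {$R$};
\node at (2,0.6) {$p$};
\end{tikzpicture}
\caption{A word $p$, running between the two dots, and its extensions. A lift that follows $LpR$ (solid) must cross a lift that follows $RpL$ (dashed).}
\label{fig:cross}
\end{figure}

\subsection{Crossings}
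Let $\alpha,\beta\in\Gamma$, and orient $\alpha$. A subword $LpR$, at a given position in the itinerary of $\alpha$, is \emph{crossed by $\beta$} if $RpL$ occurs in $\beta$. Similarly, a subword $RpL$ is crossed by $\beta$ if $LpR$ occurs in $\beta$.

\begin{lemma}\label{lem:cross}
The itinerary of $\alpha$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item None of its subwords is crossed by $\alpha$.
\item If two of its subwords are crossed by the same curve $\beta\in\Gamma$, then a shift preserving the itinerary carries one to the other. In particular, they are equal as words.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the itinerary with the line of a lift $\tilde\alpha$, and let $LpR$ or $RpL$ be a subword crossed by $\beta$. Let $\tilde p$ be the segment of the line corresponding to $p$. Some lift $\tilde\beta$ follows the opposite extension of $\tilde p$ at both ends, so the lines of $\tilde\alpha$ and $\tilde\beta$ meet exactly in $\tilde p$. The triangles dual to the vertices of $\tilde p$ form an ideal polygon, and the two sides through which $\tilde\alpha$ enters and leaves it alternate with the two used by $\tilde\beta$. Hence $\tilde\alpha$ and $\tilde\beta$ cross. As $\alpha$ is simple, $\beta\ne\alpha$, which proves (a).

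Two subwords crossed by $\beta$ give segments $\tilde p_1,\tilde p_2$, and lifts $\tilde\beta_1,\tilde\beta_2$ that cross $\tilde\alpha$ at points $z_1,z_2$. Since $\alpha\cap\beta$ is a single point, some deck transformation $g$ takes $z_1$ to $z_2$. Only one lift of each of the simple curves $\alpha,\beta$ passes through $z_2$, so $g\tilde\alpha=\tilde\alpha$ and $g\tilde\beta_1=\tilde\beta_2$. Thus $g$ acts on the line of $\tilde\alpha$ as a translation, and takes $\tilde p_1$ to $\tilde p_2$. This proves (b).
\end{proof}

\section{Bounds for shattered words}\label{sec:shattered}

Let $\cF$ be the set of shattered words with a given first edge and a given last edge. Any two of its members have a nonempty common prefix and a nonempty common suffix.

\begin{lemma}\label{lem:pair}
Let $u,v\in\cF$ be distinct, with longest common prefix $p$. Then both $LpR$ and $RpL$ occur in $\Gamma$. If either of $u,v$ begins with $pR$, then it ends with $Lp$. If either begins with $pL$, then it ends with $Rp$.
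\end{lemma}

\begin{proof}
Let $q$ be the longest common suffix. We may assume that $|u|\ge|v|$, so that $p$ and $q$ are shorter than $u$. By mirror symmetry we may assume that $u$ begins with $pR$. Then $vL$ begins with $pL$, whether or not $v=p$. So $LuR$ begins with $LpR$ and $RvL$ begins with $RpL$, which gives the first assertion.

Suppose that $u$ ends with $Rq$. Then $Lv$ ends with $Lq$, whether or not $v=q$. Take an itinerary of a curve of $\Gamma$ that contains $LuL$. This word begins with $LpR$ and ends with $RqL$, and each of the following cases is impossible.
\begin{itemize}
\item If $v\ne p$ and $v\ne q$, then $RvR$ begins with $RpL$ and ends with $LqR$. A curve in which $RvR$ occurs therefore crosses both $LpR$ and $RqL$. These are different words, contrary to Lemma~\ref{lem:cross}(b).
\item If $v=p$, then $LuL$ begins with $LvR$, which ends with $LqR$. So $LuL$ contains both $LqR$ and $RqL$, contrary to Lemma~\ref{lem:cross}(a).
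\item If $v=q$, then $LuL$ ends with $RvL$, which begins with $RpL$. So $LuL$ contains both $LpR$ and $RpL$, again contrary to Lemma~\ref{lem:cross}(a).
\end{itemize}

Hence $u$ ends with $Lq$, and $Rv$ ends with $Rq$. Now $LuR$ begins with $LpR$ and ends with $LqR$, while $RvL$ begins with $RpL$ and ends with $RqL$. Lemma~\ref{lem:cross}(b) gives $p=q$. Thus $u$ ends with $Lp$, and $v$ either equals $p$, or begins with $pL$ and ends with $Rp$.
\end{proof}

A \emph{fork} of $u\in\cF$ is a prefix $p\ne u$ that is the longest common prefix of $u$ and another member of $\cF$. We say that $u$ \emph{turns right} or \emph{turns left} at $p$ according to whether it begins with $pR$ or $pL$.

\begin{lemma}\label{lem:forks}
Each $u\in\cF$ turns right at no more than one of its forks, and left at no more than one.
\end{lemma}

\begin{proof}
By mirror symmetry it is enough to rule out right turns at two forks $p,p'$ with $|p|<|p'|$. By Lemma~\ref{lem:pair}, the word $u$ would end with both $Lp$ and $Lp'$, so $p'$ ends with $Lp$. The prefix $Lp'R$ of $Lu$ therefore begins and ends with $LpR$. These two copies of $LpR$ differ by a shift of $d=|p'|-|p|$ places, where $0<d<|u|$.

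By Lemma~\ref{lem:pair} again, $RpL$ occurs in some $\beta\in\Gamma$, and $\beta$ crosses both copies. By Lemma~\ref{lem:cross}(b), every itinerary of a curve of $\Gamma$ that contains $Lu$ has period $d$. The edge following $Lu$ must then repeat the edge $d$ places earlier, which belongs to $u$. So $LuL$ and $LuR$ cannot both occur in $\Gamma$, although $u$ is shattered.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
For each $u\in\cF$, list in order the turns that it makes at its forks. By Lemma~\ref{lem:forks}, the list is one of
\[
\varnothing,\qquad (L),\qquad (R),\qquad (L,R),\qquad (R,L).
\]
Let $u,v\in\cF$ be distinct, with longest common prefix $p$. They have the same forks shorter than $p$, and make the same turns there. At $p$, either they turn in opposite directions, or one of them ends while the other turns. So their lists differ, and $|\cF|\le5$. There are $(6n)^2$ choices of a first and a last edge.
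\end{proof}

\section{Proofs of Theorem~\ref{thm:count} and the Main Theorem}\label{sec:proofs}

Given a word $w$, choose a lift $\tilde w$ to $T$. Let $N_w\in\bR^\Gamma$ be the vector whose $\gamma$-coordinate is the number of unoriented lifts of $\gamma$ whose line contains $\tilde w$. This number is finite and does not depend on the choice of $\tilde w$. We have $N_{\bar w}=N_w$, and $N_w=0$ if $w$ does not occur in $\Gamma$. A line containing $\tilde w$ continues in exactly one way at each end, so
\begin{equation}\label{eq:relations}
N_w=N_{wL}+N_{wR}=N_{Lw}+N_{Rw}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $V\subset\bR^\Gamma$ be spanned by the vectors $N_w$ with $|w|=2$, together with the vectors $N_{LuR}$ with $u$ shattered. Up to reversal there are $6n$ words of length two, three at each vertex of $G$. The shattered words come in pairs $u\ne\bar u$, and the two give the same vector because the reverse of $LuR$ is $L\bar uR$. Hence
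\[
\dim V\le 6n+\tfrac12s(\Gamma),
\]
and it remains to show that $V=\bR^\Gamma$.

We first prove by induction on $|w|$ that $N_w\in V$ for every word $w$. For $|w|\le2$ this follows from the definition of $V$ and \eqref{eq:relations}. A longer word $w$ is one of the four two-sided extensions of a word $u$. By induction $N_{Lu}$, $N_{uR}$ and $N_{Ru}$ lie in $V$, so \eqref{eq:relations} gives
\[
N_{LuL}\equiv-N_{LuR}\equiv N_{RuR}\equiv-N_{RuL}\pmod V.
\]
If $u$ is shattered, then $N_{LuR}\in V$. If it is not, then one of the four vectors is zero. In both cases all four lie in $V$.

Now let $\gamma\in\Gamma$. Choose a lift $\tilde\gamma$ and an edge $e$ of its line. Only finitely many other lifts of curves in $\Gamma$ have lines through $e$, and each of those lines differs from that of $\tilde\gamma$. So a long enough segment $\tilde w$ of the line of $\tilde\gamma$, centered at $e$, lies in none of them. Its projection $w$ is a word for which $N_w$ is the standard basis vector at $\gamma$. Hence $V=\bR^\Gamma$.
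\end{proof}

\begin{proof}[Proof of the Main Theorem]
After the reductions of \S\ref{sec:words}, Theorem~\ref{thm:count} and Proposition~\ref{prop:five} give
\[
|\Gamma|\le 6n+\tfrac12\cdot5\cdot(6n)^2=90n^2+6n.\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

We compared two shattered words only when they agree at both ends, and we made no use of the freedom to choose the triangulation. For arcs the exact maximum is $2n(n+1)$ \cite{Przytycki}, which suggests that the coefficient $90$ is far from the truth.

\begin{question}
How large can $s(\Gamma)$ be for a $1$-system, if the triangulation is chosen to minimize it?
\end{question}

Greene conjectured that the largest $k$-system on a closed surface of genus $g$ has size of order $g^{k+1}$, and proved this up to a factor of $\log g$ \cite{Greene2}. The proof of Theorem~\ref{thm:count} places no restriction on intersection numbers, so a positive answer to the following would remove that factor.

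\begin{question}
In a $k$-system, is the number of shattered words with given first and last edges $O_k(n^{k-1})$?
\end{question}

\end{document}
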